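# A closed formula for Galois U₄(𝔽ₚ)-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mináč and Tân proved that three independent characters $\chi_1,\chi_2,\chi_3$ of an absolute Galois group with $\chi_1\cup\chi_2=\chi_2\cup\chi_3=0$ come from an explicit $U_4(\mathbb F_p)$-extension. We give a short proof for all primes and all fields. The Kummer generator is given by one formula, and its verification reduces to the identity $\binom{i+j}2-\binom i2-\binom j2=ij$. The same computation shows that all defined triple Massey products of $\mathbb Z/n$-valued characters vanish over a field containing a primitive $n$-th root of unity.

## 1. Introduction

Let $F$ be a field with separable closure $K$, let $G=\operatorname{Gal}(K/F)$, and let $p$ be a prime. For $F\subseteq E\subseteq K$ write $G_E=\operatorname{Gal}(K/E)$. Characters, cocycles and homomorphisms are continuous. Let $U_4$ be the group of upper unitriangular $4\times4$ matrices. A *lift* of $\chi_1,\chi_2,\chi_3\in\operatorname{Hom}(G,\mathbb F_p)$ is a homomorphism $\rho\colon G\to U_4(\mathbb F_p)$ with $\rho_{k,k+1}=\chi_k$. In characteristic $p$, we write $\theta_t$ for a root of $X^p-X=t$.

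### 1.1. The theorem and the formula

**Theorem A** (Mináč–Tân [MT2, Theorems 3.7, 3.9, 4.3 and 5.5]). *The following are equivalent.*

1. *There are linearly independent $\chi_1,\chi_2,\chi_3\in\operatorname{Hom}(G,\mathbb F_p)$ which, if $\operatorname{char}F\ne p$, satisfy $\chi_1\cup\chi_2=\chi_2\cup\chi_3=0$.*
2. *There is a Galois extension $M/F$ with group $U_4(\mathbb F_p)$.*

*Every triple as in (1) has a surjective lift. The fixed field $M$ of its kernel contains the fixed field of $\bigcap_k\ker\chi_k$, and can be constructed explicitly.*

*If $F$ contains a primitive $p$-th root of unity, (1) is equivalent to the existence of $a,b,c\in F^\times$ with $[F(\sqrt[p]a,\sqrt[p]b,\sqrt[p]c):F]=p^3$ and norm residue symbols $(a,b)=(b,c)=0$. If $\operatorname{char}F=p$, it is equivalent to the existence of $a,b,c\in F^\times$ with $[F(\theta_a,\theta_b,\theta_c):F]=p^3$.*

We prove the theorem with the following construction. Let $F_k$ be the fixed field of $\ker\chi_k$, and put $E=F_1F_3$. Let $\sigma,\tau$ be the basis of $\operatorname{Gal}(E/F)$ dual to $\chi_1,\chi_3$.

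**(a) $F$ contains a primitive $p$-th root of unity $\zeta$.** Choose $b\in F^\times$ with Kummer character $\chi_2$. By the norm criterion (§1.4), there are $\alpha\in F_1$ and $\gamma\in F_3$ whose norms to $F$ equal $b$. Define $\alpha_k,\gamma_k$ for all $k\in\mathbb Z$ by
$$\alpha_0=\gamma_0=1,\qquad \alpha_{k+1}=\alpha_k\,\sigma^k(\alpha),\qquad \gamma_{k+1}=\gamma_k\,\tau^k(\gamma),$$
and put
$$\boxed{\;e_k=\sum_{r=0}^{p-1}\alpha_r\gamma_{k-r},\qquad \delta=\prod_{m=1}^{p-1}\Bigl(\frac{\alpha_m\gamma_m}{e_m}\Bigr)^{m}.\;}\tag{1}$$
Then every $e_k$ is nonzero, and $M$ is the Galois closure of $E(\sqrt[p]\delta)$ over $F$.

**(b) $\operatorname{char}F\neq p$.** Let $\zeta\in K$ be a primitive $p$-th root of unity. Form $\delta\in E(\zeta)$ as in (a) over $F(\zeta)$. Put
$$\tilde\delta=\prod_{s\in\operatorname{Gal}(E(\zeta)/E)}s(\delta)^{n_s},\qquad\text{where } n_s\in\mathbb Z \text{ satisfies } s(\zeta)^{n_s}=\zeta .$$
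Then $M$ is the Galois closure over $F$ of the unique subextension of degree $p$ of $E(\zeta,\tilde\delta^{1/p})/E$.

**(c) $\operatorname{char}F=p$.** Let $a,b,c\in F$ have Artin–Schreier characters $\chi_1,\chi_2,\chi_3$. Then $M$ is the Galois closure of $E(\theta_{b\theta_a\theta_c})$ over $F$.

### 1.2. Previous work

By Dwyer [D], a lift exists exactly when the Massey product $\langle\chi_1,\chi_2,\chi_3\rangle$ contains $0$. For $p=2$, constructions of $U_4$-extensions go back to Gao, Leep, Mináč and Smith [GLMS]. Hopkins and Wickelgren [HoW] proved that defined triple Massey products mod $2$ vanish over number fields. Vanishing for every $p$ is due to Matzri [Ma], Efrat–Matzri [EM] and Mináč–Tân [MT1]. The principal existing arguments are the following.

- The explicit construction in [MT2] obtains $\delta$ from the cyclic and then the bicyclic form of Hilbert 90. It computes the degree of the resulting field and checks the relations in a presentation of $U_4(\mathbb F_p)$.
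- The proof in [EM] represents the Massey product using a Heisenberg quotient. It then uses Hilbert 90 and the exact corestriction–cup product–restriction sequence, over both $F$ and an extension of degree $p$. It does not construct the field.
- Merkurjev and Scavia [MS1, §3] deduce vanishing from descriptions of the Galois algebras for $U_3$, for $U_4$ modulo its centre, and for $U_4$. See also their lectures [MS2, §§1.5–1.6].
- Lam, Liu, Sharifi, Wake and Wang [LLSWW, Theorem 6.2.1] treat odd $p$ by a diagram chase with generalized Bockstein maps.

For composite $n$, Efrat [E] proved vanishing with $\mathbb Z/n$ coefficients when $F$ contains a primitive $n$-th root of unity and $\chi_1,\chi_3$ are $\mathbb Z/n$-linearly independent.

### 1.3. What is new

The new contribution is formula (1) and its direct verification. Given $\alpha$ and $\gamma$, we write down the whole lift at once. No Hilbert 90 equation has to be solved, no Heisenberg extension is built or adjusted, and no group presentation or degree computation is needed. The group $H^2$ is used only to translate the hypothesis into the two norm equations. The prime $2$ needs no separate treatment.

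One extra step removes the independence hypothesis.

**Theorem B.** *Let $n\ge2$. Suppose that $n$ is prime, or that $F$ contains a primitive $n$-th root of unity. Then any $\chi_1,\chi_2,\chi_3\in\operatorname{Hom}(G,\mathbb Z/n)$ with $\chi_1\cup\chi_2=\chi_2\cup\chi_3=0$ have a lift $G\to U_4(\mathbb Z/n)$. Hence $0\in\langle\chi_1,\chi_2,\chi_3\rangle$.*

For prime $n$ this is the known triple Massey vanishing theorem. For composite $n$ it removes the independence assumption of [E], which to my knowledge is new. Some hypothesis is necessary, since Harpaz and Wittenberg [HaW] give a counterexample with $n=8$ and $F=\mathbb Q$.

Several ingredients have antecedents. The sum $e_0$ is a Lagrange resolvent, and makes explicit a variant of the application of Hilbert 90 to $\gamma/\alpha$ in [EM, MT1, MT2]. The weights $m$ come from the classical construction of Heisenberg extensions. The joint use of $\chi_1$, $\chi_3$ and $\chi_1+\chi_3$ appears in [LLSWW], as does the standard passage from cocycles to block matrices. The projection in (b) and the generator in (c) follow [MT2].

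### 1.4. Standard facts used

Besides Kummer and Artin–Schreier theory, the proof of Theorem A uses three textbook facts.

- **Norm criterion** [S, XIV, §2, Propositions 4 and 5]. Let $F$ contain a primitive $n$-th root of unity. The cup product of the Kummer characters of $a,b\in F^\times$ vanishes if and only if $(a,b)=0$, if and only if $b$ is a norm from $F(\sqrt[n]a)$. The cup product of characters is anticommutative.
- **Corestriction** [NSW, I, §5]. If $G'$ is open and normal of index $d$ in $G$, then $\operatorname{cor}\circ\operatorname{res}=d$ and $\operatorname{res}\circ\operatorname{cor}=\sum_{s\in G/G'}s_*$.
- **Burnside's basis theorem.** A subgroup of a finite $p$-group that surjects onto the abelianization is the whole group.

## 2. Two lemmas

For $g\in G$, the letters $x$ and $z$ always denote integers representing $\chi_1(g)$ and $\chi_3(g)$. The group $G$ acts on functions $R$ from $\mathbb F_p^2$ to any $G$-module by
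$$(gR)(i,j)=g\bigl(R(i-x,\,j-z)\bigr).$$
Let $V$ be the $G$-module of functions $\mathbb F_p^2\to\mathbb F_p$ of the form
$$(i,j)\longmapsto y\,ij+v\,i+u\,j+w .$$
We call $y$ the *leading coefficient*. It is unchanged by the action of $G$. Call a cocycle $\psi\colon G\to V$ *admissible* if $\psi_g$ has leading coefficient $\chi_2(g)$ for every $g$.

**Lemma 1.** *An admissible cocycle $\psi$ gives a lift $\rho$. If $\chi_1,\chi_2,\chi_3$ are independent, then $\rho$ is surjective, and the fixed field $M$ of $\ker\rho$ is the Galois closure over $F$ of the extension $E_\lambda/E$ cut out by the character*
$$\lambda\colon G_E\to\mathbb F_p,\qquad \lambda(h)=\psi_h(0,0).$$

*Proof.* Define $2\times2$ matrices $C_g,X_g,Z_g$ by
$$\psi_g(i,j)=\begin{pmatrix}-1&i\end{pmatrix}C_g\begin{pmatrix}j\\1\end{pmatrix},\qquad X_g=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad Z_g=\begin{pmatrix}1&z\\0&1\end{pmatrix}.$$
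The lower left entry of $C_g$ is $\chi_2(g)$. The identity $\psi_{gh}=\psi_g+g\psi_h$ reads $C_{gh}=C_g+X_gC_hZ_g^{-1}$. Hence
$$\rho(g)=\begin{pmatrix}X_g&C_gZ_g\\0&Z_g\end{pmatrix}$$
is a homomorphism with superdiagonal $(\chi_1,\chi_2,\chi_3)$.

Suppose the characters are independent. Then $\rho$ surjects onto the abelianization $\mathbb F_p^3$ of $U_4(\mathbb F_p)$, so it is surjective. Its kernel is $\{h\in G_E:\psi_h=0\}$. Since $G_E$ acts trivially on $V$, we have $\psi_{g^{-1}hg}=g^{-1}\psi_h$ for $h\in G_E$, and thus $\lambda(g^{-1}hg)=\psi_h(x,z)$. As $g$ varies, $(x,z)$ runs over $\mathbb F_p^2$. So $\ker\rho$ is the intersection of the conjugates of $\ker\lambda$. ∎

For $f\colon\mathbb Z\to\mathbb F_p$ put $Df(k)=\sum_{m=1}^{p-1}m\,f(k+m)$.

**Lemma 2.** *Suppose $f_1,f_2,f_3\colon\mathbb Z\to\mathbb F_p$ all satisfy $f(k+p)=f(k)+y$, with the same $y$. Then*
$$(i,j)\longmapsto Df_1(i)+Df_2(j)-Df_3(i+j)$$
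*belongs to $V$ and has leading coefficient $y$.*

*Proof.* For each of the three functions,
$$Df(k+1)-Df(k)=-\bigl(f(k+1)+\dots+f(k+p)\bigr).$$
So the second difference of $Df$ is the constant $-y$, and $Df(k)$ equals $-y\binom k2$ plus an affine function of $k$. Now use $\binom{i+j}2-\binom i2-\binom j2=ij$. ∎

## 3. The construction: proof of (a)

**Step 1: the Galois action.** We claim that, for all $k\in\mathbb Z$ and $g\in G$,
$$\alpha_{k+p}=b\,\alpha_k,\qquad \gamma_{k+p}=b\,\gamma_k,\qquad e_{k+p}=b\,e_k,\tag{2}$$
$$\alpha_x\,g(\alpha_{k-x})=\alpha_k,\qquad \gamma_z\,g(\gamma_{k-z})=\gamma_k,\qquad \alpha_x\gamma_z\,g(e_{k-x-z})=e_k.\tag{3}$$
The identities (2) hold because $\alpha$ and $\gamma$ have norm $b$. In the first identity of (3), the two sides agree at $k=x$, and both are multiplied by $\sigma^k(\alpha)$ on passing from $k$ to $k+1$. The second identity is proved in the same way.

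By (2), the product $\alpha_r\gamma_{k-r}$ depends only on $r$ modulo $p$. Therefore
$$\alpha_x\gamma_z\,g(e_{k-x-z})=\sum_{r\bmod p}\alpha_{r+x}\,\gamma_{k-x-r}=e_k ,$$
which is the third identity.

**Step 2: $e_k\neq0$.** The $F$-linear operator $T(t)=\alpha\,\sigma(t)$ on $F_1$ satisfies $T^p=b$ and $T^r(1)=\alpha_r$. Since $\chi_2\ne0$, the polynomial $X^p-b$ is irreducible over $F$. So no nonzero polynomial in $T$ of degree less than $p$ kills $1$. Thus $\alpha_0,\dots,\alpha_{p-1}$ are linearly independent over $F$. They remain independent over $F_3$, because $F_1$ and $F_3$ are linearly disjoint. Hence $e_k\neq0$.

**Step 3: the cocycle.** Choose $\beta\in K$ with $\beta^p=b$, so that $g\beta=\zeta^{\chi_2(g)}\beta$. Choose $p$-th roots $\alpha'_k,\gamma'_k,e'_k$ of $\alpha_k,\gamma_k,e_k$ for $0\le k<p$. By (2), these choices extend to all $k\in\mathbb Z$ with
$$\alpha'_{k+p}=\beta\alpha'_k,\qquad\gamma'_{k+p}=\beta\gamma'_k,\qquad e'_{k+p}=\beta e'_k.\tag{4}$$
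Define
$$R(i,j)=\prod_{m=1}^{p-1}\left(\frac{\alpha'_{i+m}\,\gamma'_{j+m}}{e'_{i+j+m}}\right)^{m}.$$
By (4), this is a function $\mathbb F_p^2\to K^\times$. Moreover $R(0,0)^p=\delta$.

Fix $g\in G$. Taking $p$-th roots in (3) gives functions $f_1,f_2,f_3\colon\mathbb Z\to\mathbb F_p$ with
$$\alpha'_x\,g(\alpha'_{k-x})=\zeta^{f_1(k)}\alpha'_k,\qquad
\gamma'_z\,g(\gamma'_{k-z})=\zeta^{f_2(k)}\gamma'_k,\qquad
\alpha'_x\gamma'_z\,g(e'_{k-x-z})=\zeta^{f_3(k)}e'_k .$$
Replacing $k$ by $k+p$ and using (4) shows that all three functions satisfy $f(k+p)=f(k)+\chi_2(g)$.

Substitute these three equations into $gR$. The factors $\alpha'_x\gamma'_z$ cancel, leaving
$$gR/R=\zeta^{\psi_g},\qquad \psi_g(i,j)=Df_1(i)+Df_2(j)-Df_3(i+j).$$
The map $g\mapsto gR/R$ is a continuous cocycle and $G$ fixes $\zeta$, so $\psi$ is a continuous cocycle. By Lemma 2 it takes values in $V$ and is admissible.

For $h\in G_E$ we have $h(R(0,0))=\zeta^{\lambda(h)}R(0,0)$, so $E_\lambda=E(\sqrt[p]\delta)$. Lemma 1 now gives a surjective lift and the description (a). ∎

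## 4. The remaining assertions of Theorem A

**Proof of (b).** Let $G'=G_{F(\zeta)}$. Its index $d$ in $G$ is prime to $p$. So the restricted characters remain independent, and their cup products still vanish. Section 3 gives an admissible cocycle $\psi'$ on $G'$.

Let $\psi$ represent $d^{-1}\operatorname{cor}[\psi']\in H^1(G,V)$. The leading coefficient is a $G$-map $V\to\mathbb F_p$, so it commutes with corestriction. Hence the leading coefficient of $\psi$ is $d^{-1}\operatorname{cor}\operatorname{res}\chi_2=\chi_2$. Thus $\psi$ is admissible, and Lemma 1 gives a surjective lift.

It remains to identify $E_\lambda$. As $[E:F]=p^2$ is prime to $d$, we may choose representatives $s$ of $G/G'$ in $G_E$. They restrict to the elements of $\operatorname{Gal}(E(\zeta)/E)$. Let $\lambda'$ be the character attached to $\psi'$, which is the Kummer character of $\delta$. Since $G_E$ acts trivially on $V$, the formula for $\operatorname{res}\circ\operatorname{cor}$ gives
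$$d\,\lambda(h)=\sum_s\lambda'(s^{-1}hs)\qquad(h\in G_{E(\zeta)}).$$
If $r^p=\delta$, then $h(s(r))=s(\zeta)^{\lambda'(s^{-1}hs)}s(r)$. So $h$ multiplies the $p$-th root $\prod_s s(r)^{n_s}$ of $\tilde\delta$ by $\zeta^{d\lambda(h)}$. Hence $E(\zeta,\tilde\delta^{1/p})=E_\lambda(\zeta)$.

Since $M\ne E$, we have $[E_\lambda:E]=p$. So $E_\lambda(\zeta)/E$ is cyclic of degree $pd$, and $E_\lambda$ is its unique subextension of degree $p$. ∎

**Proof of (c).** Define $R\colon\mathbb F_p^2\to K$ by
$$R(i,j)=ij\,\theta_b+i\,\theta_{b\theta_c}+j\,\theta_{b\theta_a}+\theta_{b\theta_a\theta_c}.$$
Then $R^p-R$ is the function $b(\theta_a+i)(\theta_c+j)$. This function is $G$-invariant, because $g\theta_a=\theta_a+x$ and $g\theta_c=\theta_c+z$. So the cocycle $\psi_g=gR-R$ consists of $\mathbb F_p$-valued functions.

Each $\psi_g$ is a linear combination of $ij,i,j,1$. Evaluating on $\{0,1\}^2$ shows that its coefficients lie in $\mathbb F_p$. Its leading coefficient is $g\theta_b-\theta_b=\chi_2(g)$. Lemma 1 applies, with $E_\lambda=E(R(0,0))=E(\theta_{b\theta_a\theta_c})$. ∎

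**The converse and the reformulations.** Let $\rho\colon G\to U_4(\mathbb F_p)$ be surjective. Its superdiagonal entries $\chi_1,\chi_2,\chi_3$ are independent characters. Matrix multiplication gives
$$\partial\rho_{13}=-\chi_1\cup\chi_2,\qquad\partial\rho_{24}=-\chi_2\cup\chi_3.\tag{5}$$
So condition (2) of Theorem A implies condition (1). The two reformulations of condition (1) follow from Kummer theory with the norm criterion, and from Artin–Schreier theory. This completes the proof of Theorem A. ∎

**Remark.** In case (a) we have $R(i,j)^p=\sigma^i\tau^j\delta$. An element of $V$ is determined by its leading coefficient and its values at $(0,0),(1,0),(0,1)$. Therefore
$$M=E\bigl(\sqrt[p]b,\ \sqrt[p]\delta,\ \sqrt[p]{\sigma\delta},\ \sqrt[p]{\tau\delta}\bigr).$$
For $p=2$, formula (1) gives $\delta=\alpha\gamma/(\alpha+\gamma)$. Its conjugate $\sigma\tau\delta=b/(\alpha+\gamma)$ is, up to the factor $b$, the generator in [MT2, Example 3.8(2)]. For $p=3$ it gives
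$$\delta=\frac{\alpha\gamma}{\alpha+\gamma+\alpha_2\gamma_2/b}\left(\frac{\alpha_2\gamma_2}{\alpha_2+\alpha\gamma+\gamma_2}\right)^2,\qquad \alpha_2=\alpha\,\sigma(\alpha),\quad\gamma_2=\gamma\,\tau(\gamma).$$

## 5. Proof of Theorem B

Suppose first that $F$ contains a primitive $n$-th root of unity. If $F$ is finite, then $G=\widehat{\mathbb Z}$, and we send Frobenius to any element of $U_4(\mathbb Z/n)$ with the required superdiagonal. So assume that $F$ is infinite.

Replace $p$ by $n$ and $\mathbb F_p$ by $\mathbb Z/n$. Neither primality nor independence was used in the first assertion of Lemma 1, in Lemma 2, or in the construction of $\psi$ in Step 3. It therefore suffices to find sequences $\alpha_k,\gamma_k,e_k$ in $K^\times$ satisfying (2) and (3), where $b$ has Kummer character $\chi_2$.

By the norm criterion, $b=N_{F_1/F}(\alpha)$ for some $\alpha\in F_1$. Put $u_k=g(\alpha)$ if $k\equiv\chi_1(g)\pmod n$ for some $g\in G$, and put $u_k=1$ otherwise. Then $g(u_k)=u_{k+x}$, and any $n$ consecutive terms $u_k$ have product $b$. Define $\alpha_0=1$ and $\alpha_{k+1}=\alpha_ku_k$. As in Step 1, this sequence satisfies the first identities of (2) and (3). Define $\gamma_k$ in the same way from $\chi_3$.

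Let $W$ be the $n$-dimensional $K$-vector space of sequences $(e_k)_{k\in\mathbb Z}$ with $e_{k+n}=be_k$. Put
$$(g*e)_k=\alpha_x\gamma_z\,g(e_{k-x-z}).$$
By (2), this does not depend on the integers chosen for $x$ and $z$. By the first two identities of (3), it is a semilinear action of $G$, and its stabilizers are open.

Galois descent for vector spaces states that, for such an action, $W^G$ spans $W$ over $K$. So each of the $n$ conditions $e_k=0$, for $0\le k<n$, defines a proper $F$-subspace of $W^G$. As $F$ is infinite, some $e\in W^G$ avoids all of them. This sequence has no zero term and satisfies (2) and (3). Hence an admissible cocycle, and a lift, exist.

Now let $n=p$ be prime and $F$ arbitrary. Finite fields are handled as above. For infinite $F$ of characteristic different from $p$, corestrict the admissible cocycle just constructed over $F(\zeta)$ and divide by $[F(\zeta):F]$, as in §4. In characteristic $p$, the construction of the admissible cocycle in §4 did not use independence.

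Finally, a lift satisfies (5) and
$$\partial\rho_{14}=-(\chi_1\cup\rho_{24}+\rho_{13}\cup\chi_3).$$
So $-\rho_{13}$ and $-\rho_{24}$ form a defining system for $\langle\chi_1,\chi_2,\chi_3\rangle$ with value $0$. ∎
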